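\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Hanson-Wright inequality in Hilbert spaces\\ by conditioning on the tail event}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dimension-free Hanson-Wright inequality of Chen and Yang in a separable Hilbert space. We condition on the tail event and split each variable into a drift and an innovation. The drifts are small, so the operator norm of the coefficient matrix controls their contribution. The innovations are orthogonal, which brings in the Hilbert-Schmidt norm. The proof uses no decoupling, no comparison with a Gaussian quadratic form and no diagonalization, and its constants are explicit.
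\end{abstract}

\section{Introduction}
\label{sec:intro}

A quadratic form in independent sub-gaussian random variables concentrates around its mean at a rate determined by two norms of its coefficient matrix. This is the Hanson-Wright inequality \cite{HW,Wright}. We recall the formulation in \cite{RV} for orientation; our proofs do not use it.

\begin{thm}[Hanson-Wright inequality in $\bR$]
\label{thm:classical}
There is a universal constant $C>0$ with the following property. If the coordinates of $X\in\bR^n$ are independent and centered, with sub-gaussian norms at most $L$, then every $n\times n$ matrix $A$ and every $t>0$ satisfy
\[
\Prob\big(|X^TAX-\E[X^TAX]|\ge t\big)\le
2\exp\left[-C\min\left(\frac{t^2}{L^4\|A\|_{\HS}^2},\frac{t}{L^2\|A\|_{\op}}\right)\right].
\]
\end{thm}

Chen and Yang \cite{CY} extended Theorem~\ref{thm:classical} to forms $\sum_{i,j}a_{ij}\ip{X_i}{X_j}$ in Hilbert space valued variables, and applied the extension to $K$-means clustering. Their inequality is the subject of this paper. We do not revisit the application.

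The difficulty lies in the off-diagonal sum $S=\sum_{i\ne j}a_{ij}\ip{X_i}{X_j}$. The standard proofs reduce $S$ to a Gaussian quadratic form and then diagonalize that form. In $\bR$, the reduction is made through decoupling by Rudelson and Vershynin \cite{RV} and by Lata{\l}a (see the appendix of \cite{BM}). The proofs of \cite{CY} in Hilbert spaces and of \cite{Li} in $\bR^p$ follow \cite{RV}. The reduction can also be drawn from the much stronger convex-order comparison theorem \cite{vH,ST}. The simplest earlier proof that we know is due to Ziemann \cite{Ziemann}, who treats real variables. He avoids decoupling by replacing the variables with Gaussian ones one at a time, and then diagonalizes.

In this paper, we dispense with both the reduction and the diagonalization. Like \cite{Ziemann}, we start from the martingale structure of $S$. Its quadratic variation involves the triangular part of $A$, whose operator norm can be of order $\|A\|_{\op}\log n$, so a direct martingale estimate loses a logarithm. We get around this by conditioning on the tail event. It then suffices to bound a \emph{mean}, and means of quadratic expressions can be computed by orthogonality. The triangular part of $A$ acts only on the innovations of the conditioned sequence, so only the Euclidean lengths of its columns matter.

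The individual tools are known. Proving concentration by conditioning on an event is the idea of Marton's transportation method \cite{Marton}. The bound on the drift is a discrete analog of the energy bound for the F\"ollmer drift (see \cite{Lehec}), and we obtain it from the exponential supermartingale behind Azuma's inequality \cite{Azuma}. Lemma~\ref{lem:norm}, on a single variable, is a version of the estimate of Hsu, Kakade and Zhang \cite{HKZ} (see \cite{CY,MS} for Hilbert spaces). We prove it by the PAC-Bayesian shift of Catoni and coauthors, as used in \cite{Zhivotovskiy}. Our contribution is the treatment of $S$ in Section~\ref{sec:proof}, which we have not found in the literature.

\section{Hanson-Wright inequality in Hilbert spaces}
\label{sec:results}

We first fix the notion of sub-gaussianity, which is that of \cite{Antonini,CY}.

\subsection{Sub-gaussian random variables in Hilbert spaces}

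Throughout, $\bH$ is a real separable Hilbert space and $\Gamma$ is a positive trace class operator on $\bH$. Here positive means self-adjoint and positive semidefinite. For a positive operator $K$ we write $\|x\|_K^2=\ip{Kx}{x}$.

\begin{defn}[Sub-gaussian random variable in $\bH$]
A centered random variable $X$ in $\bH$ is \emph{sub-gaussian}$(\Gamma)$ if, for some $\alpha\ge0$,
\[
\E e^{\ip{z}{X}}\le e^{\alpha^2\|z\|_\Gamma^2/2}\qquad\text{for all }z\in\bH.
\]
The least such $\alpha$ is denoted by $\|X\|_{\psi_2,\Gamma}$.
\end{defn}

\begin{lem}
\label{lem:cov}
Let $X$ be centered and sub-gaussian$(\Gamma)$, with $\alpha=\|X\|_{\psi_2,\Gamma}$. Then $\E\|X\|^2<\infty$, and the covariance operator $\Sigma$ of $X$ satisfies $\Sigma\preceq\alpha^2\Gamma$ and $\|\Sigma\|_{\HS}\le\alpha^2\|\Gamma\|_{\HS}$.
\end{lem}

This standard fact is checked in Appendix~\ref{app:lemmas}.

\medskip
\noindent{\bf Notation.} The operator and Hilbert-Schmidt norms are $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$. We fix an arbitrary orthonormal basis $(e_k)$ of $\bH$.

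\subsection{Hanson-Wright inequality in Hilbert spaces}

From now on, $X_1,\dots,X_n$ are independent centered sub-gaussian$(\Gamma)$ random variables, with covariance operators $\Sigma_i$ and norms $L_i=\|X_i\|_{\psi_2,\Gamma}$. Let $L$ be $\max_iL_i$ or any larger number. For a real $n\times n$ matrix $A=(a_{ij})$, not necessarily symmetric, put
\[
Q=\sum_{i,j=1}^na_{ij}\ip{X_i}{X_j},\qquad S=\sum_{i\ne j}a_{ij}\ip{X_i}{X_j}.
\]
We assume that $L$, $\Gamma$ and $A$ are nonzero, since otherwise $Q=S=0$. All the bounds have the rate
\[
r(t)=\min\left(\frac{t^2}{L^4\|\Gamma\|_{\HS}^2\|A\|_{\HS}^2},\
\frac{t}{L^2\|\Gamma\|_{\op}\|A\|_{\op}}\right).
\]
The first two statements are Proposition 2.5 and Theorem 2.6 of \cite{CY}, with explicit constants.

\begin{prop}[Hanson-Wright inequality in Hilbert spaces: zero diagonal]
\label{prop:zero}
For every $t>0$,
\[
\Prob(S\ge t)\le e^{-r(t)/56}.
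\]
\end{prop}

\begin{thm}[Upper tail inequality in Hilbert spaces: non-negative diagonal]
\label{thm:nonneg}
If all $a_{ii}\ge0$, then for every $t>0$,
\[
\Prob\Big(Q\ge\sum_{i=1}^na_{ii}L_i^2\tr\Gamma+t\Big)\le e^{-r(t)/288}.
\]
\end{thm}

Concentration around $\E Q$ requires a hypothesis on the variables $\eta_i=\|X_i\|^2-\E\|X_i\|^2$.

\begin{ass}[Bernstein condition]
\label{ass:bernstein}
For some constant $C_0>0$, all $i$ and all integers $k\ge3$,
\begin{equation}
\label{eq:bernstein}
\E|\eta_i|^k\le C_0\,k!\,L^{2k}\|\Gamma\|_{\op}^{k-2}\|\Gamma\|_{\HS}^2.
\end{equation}
\end{ass}

\begin{rem}[Comments on Assumption~\ref{ass:bernstein}]
\label{rem:assumption}
Assumption 2.7 of \cite{CY} is printed as
\begin{equation}
\label{eq:printed}
\E|\eta_i|^k\le C_0\,k!\,L_i^{k-2}\|\Gamma\|_{\op}^{k-2}\|\Sigma_i\|_{\HS}^2,\qquad k\ge3,
\end{equation}
with $C_0$ universal. Homogeneity calls for $L_i^{2(k-2)}$ in place of $L_i^{k-2}$. With that exponent, \eqref{eq:printed} implies \eqref{eq:bernstein} by Lemma~\ref{lem:cov}. With the printed exponent, it implies \eqref{eq:bernstein} whenever $L^2\ge\max_iL_i$, and in particular whenever $L\ge1$. In the remaining case of \cite{CY}, namely $L=\max_iL_i<1$, the exponent must be corrected: Appendix~\ref{app:example} shows that the inequality is otherwise false.
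\end{rem}

We can now state the main theorem, which is Theorem 2.8 of \cite{CY}.

\begin{thm}[Hanson-Wright inequality in Hilbert spaces: general version]
\label{thm:general}
Under Assumption~\ref{ass:bernstein}, for every $t>0$,
\[
\Prob\big(|Q-\E Q|\ge t\big)\le2\exp\left[-\frac{r(t)}{32(3+4C_0)}\right].
\]
\end{thm}

\begin{rem}[Connections to the existing proofs]
The proof in \cite{CY} decouples $S$, introduces Gaussian variables in $\bH$, diagonalizes $\Gamma$, bounds the eigenvalues of an infinite block matrix, and estimates a product of $\chi^2$ moment generating functions. The replacement argument of \cite{Ziemann} can be carried over to $\bH$. The resulting proof is also short and gives better constants than ours, so our gain over it is in the tools required rather than in length. That route still needs a comparison with a Gaussian form, the spectral decomposition of that form, rotational invariance and the $\chi^2$ product.

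None of these occurs below. We pass from one variable to $n$ variables by Jensen's inequality and Pythagoras' theorem. A normal density appears once, in Lemma~\ref{lem:norm}, which concerns a single variable and does not involve $A$. For $\bH=\bR$, the part of that lemma needed for Theorem~\ref{thm:general} is, up to constants, one of the usual definitions of sub-gaussianity.
\end{rem}

\section{Proof of main results}
\label{sec:proof}

Divide $X_i$ by $L\|\Gamma\|_{\op}^{1/2}$, $\Gamma$ by $\|\Gamma\|_{\op}$, $A$ by $\|A\|_{\op}$, and $t$ by $L^2\|\Gamma\|_{\op}\|A\|_{\op}$. The statements and Assumption~\ref{ass:bernstein} are invariant under this rescaling, so we may assume that
\[
L=\|\Gamma\|_{\op}=\|A\|_{\op}=1.
\]
Put $h=\|\Gamma\|_{\HS}^2$ and $v=h\|A\|_{\HS}^2$, so that $r(t)=\min(t^2/v,t)$.

Let $E$ be an event with $\Prob(E)=e^{-u}>0$, and let $\E_*$ be the expectation under $\Prob_*=\Prob(\cdot\mid E)$. In each proof $E$ will be the tail event, and the aim is a lower bound on $u$. (A tail event of probability zero needs no argument.) For a $\Prob_*$-integrable $W$, Jensen's inequality gives $e^{\E_*W}\le\E_*e^W\le e^u\E e^W$, that is,
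\begin{equation}
\label{eq:jensen}
\E_*W\le u+\log\E e^W.
\end{equation}
For example, Lemma~\ref{lem:norm} states that $\E e^{s\|X_j\|_\Gamma^2}\le e^{2sh}$ for $0\le s\le1/8$. By independence,
\begin{equation}
\label{eq:weighted}
\E_*\sum_js_j\|X_j\|_\Gamma^2\le u+2h\sum_js_j\qquad\text{for all }s_1,\dots,s_n\in[0,1/8].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
In Steps 1--3 the event $E$ is arbitrary.

\medskip
\noindent{\bf Step 1: drift and innovation.} By Lemma~\ref{lem:cov}, each $X_i$ is square integrable under $\Prob$, hence under $\Prob_*$. Define
\[
m_i=\E_*[X_i\mid X_1,\dots,X_{i-1}],\qquad
\xi_i=X_i-m_i,\qquad
w_i=\sum_{j<i}(a_{ij}+a_{ji})\,\xi_j.
\]
Call a sequence $(z_i)$ in $\bH$ \emph{predictable} if each $z_i$ is an everywhere defined Borel function of $X_1,\dots,X_{i-1}$ with $\E_*\|z_i\|^2<\infty$. We take a predictable version of $(m_i)$; then $(w_i)$ is predictable too. For $j<i$,
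\[
\E_*\ip{X_i}{X_j}=\E_*\ip{m_i}{X_j}=\E_*\ip{m_i}{m_j}+\E_*\ip{m_i}{\xi_j}.
\]
Multiplying by $a_{ij}+a_{ji}$ and summing, we obtain
\begin{equation}
\label{eq:split}
\E_*S=\E_*\sum_{i\ne j}a_{ij}\ip{m_i}{m_j}+\E_*\sum_i\ip{w_i}{m_i}.
\end{equation}
One inequality will bound both terms. If $(z_i)$ is predictable, then integrating out $X_n,\dots,X_1$ in turn under $\Prob$ gives
$\E\exp\sum_i\big(\ip{z_i}{X_i}-\frac12\|z_i\|_\Gamma^2\big)\le1$.
Since $\E_*\ip{z_i}{X_i}=\E_*\ip{z_i}{m_i}$, it follows from \eqref{eq:jensen} that
\begin{equation}
\label{eq:test}
\E_*\sum_i\ip{z_i}{m_i}\le u+\frac12\E_*\sum_i\|z_i\|_\Gamma^2.
\end{equation}

\noindent{\bf Step 2: bound the drift.} Take $z_i=m_i$ in \eqref{eq:test}. As $\|m_i\|_\Gamma\le\|m_i\|$, we get $\E_*\sum_i\|m_i\|^2\le2u$. The off-diagonal part of $A$ has operator norm at most $1+\max_i|a_{ii}|\le2$. Using this in each coordinate of $\bH$,
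\begin{equation}
\label{eq:drift}
\E_*\sum_{i\ne j}a_{ij}\ip{m_i}{m_j}\le2\E_*\sum_i\|m_i\|^2\le4u.
\end{equation}

\noindent{\bf Step 3: bound the innovations.} Put $c_j=\sum_{i>j}(a_{ij}+a_{ji})^2$. Then $\sum_jc_j\le2\|A\|_{\HS}^2$. Also $c_j\le4$, because the rows and columns of $A$ have length at most one. Under $\Prob_*$, the innovation $\xi_j$ has mean zero given $X_1,\dots,X_{j-1}$. It is therefore orthogonal to $\xi_1,\dots,\xi_{j-1}$ and to $m_j$ for the bilinear form $\E_*\ip{\Gamma\,\cdot}{\cdot}$. By Pythagoras' theorem and \eqref{eq:weighted} with $s_j=c_j/32$,
\[
\E_*\sum_i\|w_i\|_\Gamma^2=\sum_jc_j\E_*\|\xi_j\|_\Gamma^2
\le\sum_jc_j\E_*\|X_j\|_\Gamma^2\le32u+4v.
\]
Now take $z_i=\lambda w_i$ in \eqref{eq:test}. Together with \eqref{eq:split} and \eqref{eq:drift}, this gives
\begin{equation}
\label{eq:key}
\lambda\E_*S\le4\lambda u+u+\lambda^2(16u+2v)\le7u+2\lambda^2v
\qquad\text{for }0<\lambda\le\tfrac12.
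\end{equation}

\noindent{\bf Step 4: conclusion.} For $\alpha>0$ and $\beta\ge1$, the choice $\lambda=\min(t/(2\beta v),1/2)$ makes $\beta\lambda^2v\le\lambda t/2$. Hence
\begin{equation}
\label{eq:opt}
\lambda t\le\alpha u+\beta\lambda^2v\ \text{ for all }\lambda\in(0,\tfrac12]
\qquad\Longrightarrow\qquad u\ge\frac{r(t)}{4\alpha\beta}.
\end{equation}
For $E=\{S\ge t\}$ we have $t\le\E_*S$. By \eqref{eq:key}, we may apply \eqref{eq:opt} with $\alpha=7$ and $\beta=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
Let $D=\sum_ia_{ii}(\|X_i\|^2-L_i^2\tr\Gamma)$ and $E=\{S+D\ge t\}$. For $s\ge0$, apply \eqref{eq:norm1} of Lemma~\ref{lem:norm} with $Y=\sqrt{2s}\,X_i$ and $K=2sL_i^2\Gamma$. Since $L_i\le1$,
\[
\E\exp\big[s(\|X_i\|^2-L_i^2\tr\Gamma)-2s^2\|X_i\|_\Gamma^2\big]\le1.
\]
Take $s=\lambda a_{ii}$ with $0<\lambda\le1/2$ and multiply over $i$. By \eqref{eq:jensen}, followed by \eqref{eq:weighted} with $s_i=a_{ii}^2/8$,
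\[
\lambda\E_*D\le u+2\lambda^2\E_*\sum_ia_{ii}^2\|X_i\|_\Gamma^2
\le u+2\lambda^2(8u+2v)\le5u+4\lambda^2v.
\]
Adding \eqref{eq:key} gives $\lambda t\le12u+6\lambda^2v$, and \eqref{eq:opt} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $Q-\E Q=S+\sum_ia_{ii}\eta_i$. Let $E=\{Q-\E Q\ge t\}$ and $0<\lambda\le1/2$. By \eqref{eq:jensen}, independence and Lemma~\ref{lem:bernstein},
\[
\lambda\E_*\sum_ia_{ii}\eta_i\le u+\sum_i\log\E e^{\lambda a_{ii}\eta_i}\le u+(1+4C_0)\lambda^2v.
\]
Adding \eqref{eq:key} gives $\lambda t\le8u+(3+4C_0)\lambda^2v$, so \eqref{eq:opt} bounds the upper tail. For the lower tail, replace $A$ by $-A$.
\end{proof}

\appendix

\section{Auxiliary results}

Every statement in this appendix concerns a single random variable.

\subsection{Auxiliary proofs and lemmas}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
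Put $K=\alpha^2\Gamma$. Letting $s\to0$ in
\[
1+\tfrac12s^2\E\ip{z}{X}^2\le\E\cosh(s\ip{z}{X})\le e^{s^2\|z\|_K^2/2}
\]
gives $\E\ip{z}{X}^2\le\|z\|_K^2$. Thus $\E\|X\|^2\le\tr K$ and $\Sigma\preceq K$. Finally, $\|K\|_{\HS}^2-\|\Sigma\|_{\HS}^2=\tr[(K-\Sigma)(K+\Sigma)]\ge0$, because both factors are positive.
\end{proof}

\begin{lem}[Exponential moment of a squared norm]
\label{lem:norm}
Let $K$ be a positive trace class operator, and let $Y$ be a random variable in $\bH$ with $\E e^{\ip{z}{Y}}\le e^{\|z\|_K^2/2}$ for all $z$. Then
\begin{equation}
\label{eq:norm1}
\E\exp\big[\tfrac12(\|Y\|^2-\|Y\|_K^2-\tr K)\big]\le1.
\end{equation}
Consequently, under the normalization of Section~\ref{sec:proof},
\begin{equation}
\label{eq:norm2}
\E e^{s\|X_i\|_\Gamma^2}\le e^{2sh}\qquad\text{for }0\le s\le1/8.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $g=\sum_{k\le d}g_ke_k$, where the $g_k$ are i.i.d.\ standard normal and independent of $Y$. Let $Y_d$ be the projection of $Y$ on the span of $e_1,\dots,e_d$. Completing the square in the density of $g$ and then using Jensen's inequality, we get
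\[
\E_ge^{\ip{g}{Y}-\|g\|_K^2/2}
=e^{\|Y_d\|^2/2}\E_ge^{-\|g+Y_d\|_K^2/2}
\ge\exp\big[\tfrac12(\|Y_d\|^2-\|Y_d\|_K^2-\tr K)\big].
\]
By Tonelli's theorem, the left side has mean at most one. Letting $d$ increase to $\dim\bH$, we obtain \eqref{eq:norm1} from Fatou's lemma.

For \eqref{eq:norm2}, take $Y=2\sqrt s\,\Gamma^{1/2}X_i$ and $K=4s\Gamma^2$. Then $\tr K=4sh$. Moreover $\|K\|_{\op}\le1/2$, so $\|Y\|^2-\|Y\|_K^2\ge\|Y\|^2/2=2s\|X_i\|_\Gamma^2$.
\end{proof}

\begin{lem}[Bernstein's moment generating function bound]
\label{lem:bernstein}
Under Assumption~\ref{ass:bernstein} and the normalization of Section~\ref{sec:proof},
\[
\E e^{s\eta_i}\le e^{(1+4C_0)s^2h}\qquad\text{for }|s|\le1/2.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:bernstein}]
The assumption reads $\E|\eta_i|^k\le C_0k!\,h$ for $k\ge3$. Since $\eta_i^2\le1+|\eta_i|^3$ and $h\ge\|\Gamma\|_{\op}^2=1$, we also have $\E\eta_i^2\le(1+6C_0)h$. As $\E\eta_i=0$,
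\[
\E e^{s\eta_i}\le1+\tfrac12(1+6C_0)s^2h+C_0h\sum_{k\ge3}|s|^k\le1+(1+4C_0)s^2h.
\qedhere
\]
\end{proof}

\subsection{The exponent in the Bernstein condition}
\label{app:example}

This example justifies the last sentence of Remark~\ref{rem:assumption} and plays no part in the proofs. Let $n=1$, $A=1$ and $\bH=\bR^p$. Let $X_1$ be $0$ with probability $1/2$, and uniform on $\{-1,1\}^p$ otherwise. Then
\[
\Sigma_1=I_p/2,\qquad|\eta_1|=p/2,\qquad\E e^{\ip{z}{X_1}}\le e^{\|z\|^2/2}.
\]
Take $\Gamma=\gamma I_p$ with $\gamma=2p^4$. By the last bound and Lemma~\ref{lem:cov}, $1/2\le L_1^2\gamma\le1$, so $L_1\|\Gamma\|_{\op}\ge p^2$. With $C_0=1$, the right side of \eqref{eq:printed} is thus at least $k!\,p^{2k-3}/4\ge(p/2)^k$, and \eqref{eq:printed} holds. However, for $L=L_1$ we have $r(p/2)\ge p/4$, while $\Prob(|Q-\E Q|\ge p/2)=1$. Hence no bound $2e^{-Cr(t)}$ with a universal $C>0$ can hold for all $p$.

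\end{document}
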